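\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Fp{\mathbb{F}_p}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\bG{\mathcal{G}}
\def\sign{\operatorname{sign}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[The algebraic rational concordance group]
{The Structure of the Algebraic Rational Concordance Group
via Gauss's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Cha's theorem that the algebraic rational
  concordance group of knots is isomorphic to
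  $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$ in every odd
  dimension.  The original proof detects torsion by following norm
  residue symbols up an infinite tower of number fields.  We work
  instead over the single field $\Q(t)$, where the maps defining the
  group become the substitutions $t\mapsto t^r$.  These do not change
  the largest power of a prime dividing a polynomial, and the parity
  of its exponent detects both the 2-torsion and the 4-torsion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the algebraic side of concordance of codimension
two knots in rational homology spheres.  Two such knots are
\emph{rationally concordant} if they cobound an annulus in a rational
homology cobordism between their ambient spaces.  Interest in this
relation goes back to Cochran and Orr~\cite{CO}, who used it to find
links that are not concordant to boundary links.  Our aim is a short
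calculation of the group in which the Seifert matrices of these knots
take their values.

\subsection{Integral and rational knot concordance}

For knots in the sphere, Levine~\cite{Le1,Le2} showed that the
cobordism classes of Seifert matrices form a group isomorphic to
$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.  (The exponent
$\infty$ always denotes a countably infinite direct sum.)  In a
rational homology sphere one must allow surfaces bounded by several
parallel copies of the knot.  The Seifert matrix $A$ then has rational
entries, and it has to be identified with the Seifert matrix $i_rA$ of
$r$ parallel copies of the surface.  The resulting direct limit is the
\emph{algebraic rational concordance group} $\bG_n$ of Cha~\cite{Cha},
where $n$ is the dimension of the knot.

Signature invariants show that $\bG_n$ has infinite rank, by work of
Cochran--Orr~\cite{CO} and Cha--Ko~\cite{CK}.  Torsion is harder to
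find, because $i_r$ can kill it.  For instance, $i_2$ kills the class
of the figure eight knot.

\subsection{Main result}

We give a new proof of the following theorem.

\begin{theorem}[{Cha~\cite[Theorem~1.1]{Cha}}]\label{thm:main}
  For every odd $n\ge1$,
  \[
  \bG_n\cong\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty.
  \]
\end{theorem}

Cha's proof first constructs a complete set of invariants of $\bG_n$,
indexed by compatible systems $(z^{1/r})$ of roots of algebraic
numbers.  It then finds polynomials $\lambda$ with every
$\lambda(t^r)$ irreducible and realizes them by Seifert matrices.
Finally it evaluates a discriminant at each level of the tower
$\Q(z^{1/r})$, using norm residue symbols and the splitting of primes.
Bullock--Davis~\cite{BD} and Lee~\cite{Lee} have since studied the
classes of twist knots in $\bG_1$.  We know of no other proof of the
theorem.

Our proof uses none of these steps.  To a Seifert matrix $A$ we attach
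the usual hermitian form $H_A$ over $\Q(t)$.  One change of basis shows
that $i_r$ acts on it, up to an explicit summand, by $t\mapsto t^r$.
This substitution changes the roots of a polynomial in a complicated
way, but it does not change the nonzero \emph{coefficients}.  So it
preserves the Gauss valuation $v_p$, the least $p$-adic valuation of a
coefficient, and an obstruction expressed by $v_p$ holds for all $r$ at
once.  Elements of order two are detected by the parity of $v_p$ on the
Alexander polynomial.  Elements of order four are detected by the
argument which shows that a prime $p\equiv3\bmod4$ is not a quotient of
two sums of two squares.  One explicit family of matrices supplies
elements of order $2$, $4$ and~$\infty$.

Several ingredients are known.  The form $H_A$ and substitution
formulas for satellites go back to Litherland~\cite{Li1,Li2}, and
reparametrization formulas for $i_r$ appear in~\cite{CO,CK,Cha}.  The
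bound on the order of torsion is Levine's~\cite{Le2}.  Primes
$p\equiv3\bmod4$ are the classical way to detect order four, usually
through the form $A+A^T$; see~\cite{Le2,Liv}.  Our examples are
modelled on Cha's, whose Alexander polynomials have a similar shape.
What we add is the use of the Gauss valuation to pass to the limit.  No
result of~\cite{Cha} is assumed beyond the definition of $\bG_n$, and
we do not reprove the classification by invariants or the geometric
results of that memoir.

\section{Limits of Seifert matrices}\label{sec:limits}

Put $\epsilon=1$ if $n\equiv1\bmod4$ and $\epsilon=-1$ if
$n\equiv3\bmod4$.  For a rational square matrix $A$ we always write
\[
S=A+\epsilon A^T,\qquad B=A-\epsilon A^T.
\]
We recall the definitions from~\cite[Section~2.2]{Cha}.  We call $A$ a
\emph{Seifert matrix} if $B$ is congruent over $\Q$ to an integral
unimodular matrix with even diagonal.  Then $|\det B|$ is a nonzero
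square.  A matrix is \emph{metabolic} if its form vanishes on a
subspace of half the dimension, and $A$, $A'$ are \emph{cobordant} if
$A\oplus(-A')$ is metabolic.  The cobordism classes $[A]$ of Seifert
matrices form an abelian group $G_n$ under block sum.

Let $i_rA$ be the $r\times r$ block matrix whose blocks are $A$ on and
above the diagonal and $\epsilon A^T$ below it.  This defines
endomorphisms $i_r$ of $G_n$ with $i_ri_s=i_{rs}$.

\begin{definition}
  $\bG_n$ is the direct limit of the groups $G_{n,c}=G_n$, $c\ge1$,
  under the maps $i_r\colon G_{n,c}\to G_{n,rc}$.  We write
  $\phi_c\colon G_{n,c}\to\bG_n$ for the canonical map.
\end{definition}

Give $F=\Q(t)$ the involution $\bar t=t^{-1}$, and put
$x=x(t)=(1+t)/(1-t)$, so that $\bar x=-x$.  For any $A$ with $B$
nonsingular, define
\[
H_A(t)=S+xB=\frac{2}{1-t}(A-\epsilon tA^T),\qquad
\Delta_A(t)=\det(A-\epsilon tA^T).
\]
The matrix $H_A$ is $\epsilon$-hermitian, and it is nonsingular since
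$\Delta_A(1)=\det B\ne0$.  If $A$ is metabolic, so is $H_A$.  Hence
$w[A]=[H_A]$ defines a homomorphism from $G_n$ to the Witt group
$W_\epsilon(F)$ of nonsingular $\epsilon$-hermitian forms.  Recall
that a form has Witt class zero exactly when it is
metabolic~\cite[Chapter~7]{Sch}.  We write $\cong$ for congruence and
$\langle a_1,\dots,a_m\rangle$ for a diagonal form.

\begin{lemma}[Reparametrization formula]\label{lem:repar}
  For each $r\ge1$ there is a skew-hermitian matrix $N$ over $F$ such
  that every Seifert matrix $A$ satisfies
  \begin{align}
    H_{i_rA}(t)&\cong H_A(t^r)\oplus(N\otimes B),\label{eq:form}\\
    \Delta_{i_rA}(t)&=(\det B)^{r-1}\Delta_A(t^r).\label{eq:poly}
  \end{align}
  The congruence can be evaluated at any $\omega\in S^1$ with
  $\omega^r\ne1$, and $N(\omega)$ is then nonsingular.
\end{lemma}

\begin{proof}
  The blocks of $H_{i_rA}$ are $S+xB$ on the diagonal, $S+B$ above it,
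  and $S-B$ below it.  Thus $H_{i_rA}=J\otimes S+M\otimes B$, where all
  entries of $J$ are $1$, and the skew-hermitian matrix $M$ has entries
  $x$ on the diagonal, $1$ above it, and $-1$ below it.  Replace the
  standard basis $e_1,\dots,e_r$ of $F^r$ by
  \[
  u=\frac{1-t}{1-t^r}\,(t^{r-1},\dots,t,1)^T,\qquad
  f_j=e_j-e_{j+1}\quad(1\le j<r).
  \]
  The coordinates of $u$ sum to $1$, so this change of basis has
  determinant $\pm1$, and it turns $J$ into
  $\langle1,0,\dots,0\rangle$.  For $0\le a<r$ we have
  \[
  xt^a+\sum_{0\le b<a}t^b-\sum_{a<b<r}t^b=\frac{1+t^r}{1-t},
  \]
  which says that $Mu=x(t^r)\cdot(1,\dots,1)^T$.  So $M$ turns into
  $\langle x(t^r)\rangle\oplus N$, where $N=(f_j^TMf_l)$.  This
  proves~\eqref{eq:form}.

  The matrix $\frac{1-t}2N$ is tridiagonal, with $1+t$ on the diagonal,
  $-t$ above it, and $-1$ below it.  By induction on $r$, its
  determinant is $1+t+\dots+t^{r-1}$.  Therefore
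  \[
  \det N=\Big(\frac2{1-t}\Big)^{r}\cdot\frac{1-t^r}{2}.
  \]
  This gives the last assertion, and taking determinants
  in~\eqref{eq:form} gives~\eqref{eq:poly}.
\end{proof}

\section{Signatures of limits of Seifert matrices}\label{sec:signatures}

In this section we split $\bG_n$ into a free part and a part
annihilated by~$4$.  By the signature of a complex skew-hermitian form
$h$ we mean that of $ih$.  Suppose that $B$ is nonsingular.  For
$\theta\in\R-\Z$, let
\[
\delta_A(\theta)=\lim_{s\to\theta^+}\sign H_A(e^{2\pi is})
-\lim_{s\to\theta^-}\sign H_A(e^{2\pi is}),
\]
and put $\delta_A(\theta)=0$ for $\theta\in\Z$.  The function
$\delta_A$ has period $1$ and vanishes unless
$\Delta_A(e^{2\pi i\theta})=0$.  It is additive under block sum and is
zero for metabolic $A$, so it is a cobordism invariant.  Note that
$x(e^{2\pi i\theta})=i\cot\pi\theta$ runs once through the imaginary
axis as $\theta$ runs through $(0,1)$.

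The following result is classical; see Levine~\cite{Le2},
Milnor~\cite{Mi} and Matumoto~\cite{Ma}.  It does not involve the
limit.  We recall the argument so that both signs $\epsilon$, and the
case $\Delta_A(-1)=0$, are covered.

\begin{proposition}\label{prop:levine}
  If $B$ is nonsingular and $\delta_A=0$, then the block sum $4A$ of
  four copies of $A$ is metabolic.
\end{proposition}

We use one standard fact.
\begin{itemize}
\item[($*$)] Let $K$ be $\Q$, or a number field with a nontrivial
  involution, and let $h$ be a nonsingular hermitian or skew-hermitian
  form over $K$.  If $h$ has signature zero under every
  involution-preserving embedding $K\to\C$, then $4h$ is metabolic.
\end{itemize}
For $K=\Q$, skew forms are metabolic, and the kernel of the signature
on $W(\Q)$ has exponent~$4$ \cite[Chapter~IV]{MH}.  In the other case
we may scale $h$ to be hermitian.  By Landherr's theorem~\cite{La},
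such forms are classified by rank, signatures, and determinant modulo
norms, and $4h$ has the invariants of a metabolic form.

\begin{proof}[Proof of Proposition~\ref{prop:levine}]
  Regard $A$, $S$, $B$ as forms on a rational vector space $V$, and
  take orthogonal complements with respect to $B$.  The operator
  $\tau=B^{-1}S$ satisfies
  \[
  B(\tau u,v)=-B(u,\tau v),\qquad 2A(u,v)=B(u,(1+\tau)v).
  \]
  Suppose first that some $\tau$-invariant subspace $L\ne0$ lies in
  $L^\perp$.  Then $A$ induces a form $A'$ on $L^\perp/L$, and $B'$ is
  nonsingular.  The form $A\oplus(-A')$ vanishes on the diagonal image
  of $L^\perp$, which has half the dimension, so $\delta_{A'}=0$.  By
  induction on the dimension, $4A'$ vanishes on a half-dimensional
  subspace.  Its preimage is such a subspace for $4A$.

  Otherwise $L\cap L^\perp=0$ for every invariant $L$, so $V$ is an
  orthogonal sum of simple $\Q[\tau]$-modules.  Collect these into
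  summands $V_\mu$ according to the minimal polynomial $\mu$ of $\tau$.
  Then $V_\mu$ is a vector space over $K=\Q[X]/(\mu)$.  The adjoint
  $\mu(-\tau)$ of $\mu(\tau)$ also vanishes on $V_\mu$, so
  $X\mapsto-X$ defines an involution of $K$, which is trivial only if
  $K=\Q$.  The rule $B(u,av)=\tr_{K/\Q}(a\,h(u,v))$, $a\in K$, defines
  a nonsingular $(-\epsilon)$-hermitian form $h$ on $V_\mu$.

  An involution-preserving embedding $K\to\C$ sends $X$ to some
  $\xi\in i\R$ and turns $h$ into a complex form $h_\xi$.  Extend $B$
  sesquilinearly to $V\otimes\C$.  The $\xi$-eigenspace of $\tau$ is
  orthogonal to the other eigenspaces, and $B$ restricts to $h_\xi$ on
  it.  So $H_A=B(\,\cdot\,,(\tau+x)\,\cdot\,)$ is the orthogonal sum of
  $(\xi+x)h_\xi$ and a form which is nonsingular at $x=-\xi$.  Its
  signature therefore jumps by $\pm2\sign h_\xi$ at $x=-\xi$, and hence
  $\sign h_\xi=0$.  By~($*$), $4h$ vanishes on a half-dimensional
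  $K$-subspace.  This subspace is $\tau$-invariant, so $4A$ vanishes on
  it too.  Summing over $\mu$ completes the proof.
\end{proof}

Now we pass to the limit.  For every Seifert matrix $A$,
\begin{equation}\label{eq:jump}
  \delta_{i_rA}(\theta)=\delta_A(r\theta).
\end{equation}
Indeed, if $r\theta\notin\Z$, this follows from~\eqref{eq:form}, since
$N\otimes B$ is nonsingular near $e^{2\pi i\theta}$.  If
$r\theta\in\Z$, both sides vanish, since
$\Delta_{i_rA}(e^{2\pi i\theta})=(\det B)^r\ne0$ by~\eqref{eq:poly}.

Let $\Lambda_c$ be the group of functions $\R\to\Z$ that have period
$c$ and finite support in $[0,c)$, and let
$\Lambda=\bigcup_{c\ge1}\Lambda_c$.  By~\eqref{eq:jump} there is a
homomorphism $\delta\colon\bG_n\to\Lambda$ sending $\phi_c[A]$ to the
function $\theta\mapsto\delta_A(\theta/c)$.

\begin{proposition}\label{prop:split}
  The kernel of $\delta$ is the torsion subgroup $\T$ of $\bG_n$, and
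  $4\T=0$.  The image of $\delta$ is free abelian.  In particular
  $\bG_n\cong\delta(\bG_n)\oplus\T$.
\end{proposition}

\begin{proof}
  The group $\Lambda_1$ is free.  Moreover $\Lambda_{rc}$ is the direct
  sum of $\Lambda_c$ and the subgroup of functions vanishing on
  $[0,c)$, which is free on the set $[c,rc)$.  Since $\Lambda$ is the
  union of the chain $\Lambda_{1!}\subset\Lambda_{2!}\subset\cdots$, it
  is a direct sum of free groups.  Thus $\Lambda$ and its subgroup
  $\delta(\bG_n)$ are free.  The kernel of $\delta$ therefore contains
  $\T$, and it is annihilated by $4$ by Proposition~\ref{prop:levine}.
\end{proof}

\section{Computation of the torsion}\label{sec:torsion}

For a nonzero integer $k$, put
\[
D=\begin{bmatrix}1&0\\0&-k\end{bmatrix},\qquad
E=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
A_k=\begin{cases}
  D+kE&\text{if }\epsilon=1,\\
  D\oplus(E-D)&\text{if }\epsilon=-1.
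\end{cases}
\]
The corresponding $B$ is $2kE$ or $2D\oplus(-2D)$.  It is nonsingular
and metabolic, hence congruent to a sum of copies of
$\left[\begin{smallmatrix}0&1\\-\epsilon&0\end{smallmatrix}\right]$.
So $A_k$ is a Seifert matrix.  Let $\A_k=\phi_1[A_k]\in\bG_n$, and put
\[
\lambda_k=(1-t)^2-k(1+t)^2,\qquad
d_k=k(1-kx^2)=\frac{k\lambda_k}{(1-t)^2}.
\]
If $\epsilon=1$, then $\Delta_{A_k}=-k\lambda_k$ and
\[
H_{A_k}=2\begin{bmatrix}1&kx\\-kx&-k\end{bmatrix}
\cong2\,\langle1,-d_k\rangle.
\]
If $\epsilon=-1$, then $\Delta_{A_k}=-k(1+t)^2\lambda_k$ and
\[
H_{A_k}=2x\left(\langle1,-k\rangle\oplus
  \begin{bmatrix}-1&1/x\\-1/x&k\end{bmatrix}\right)
\cong2x\,\Big\langle1,-k,k,\frac{1-kx^2}{kx^2}\Big\rangle
\cong2x\,\langle1,-d_k,k,-k\rangle,
\]
where the last step multiplies one entry by the norm
$(kx)\overline{(kx)}=-k^2x^2$.  In both cases
\begin{equation}\label{eq:witt}
  w[A_k]=\big[\gamma\,\langle1,-d_k\rangle\big],\qquad\text{where }
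  \gamma=2\text{ if }\epsilon=1\text{ and }\gamma=2x\text{ if }\epsilon=-1.
\end{equation}

\begin{lemma}\label{lem:rank}
  If $k>0$, then $\A_k\in\T$.  The functions $\delta(\A_k)$, $k<0$, are
  linearly independent.
\end{lemma}

\begin{proof}
  At all but finitely many points of $S^1$, the form $H_{A_k}$ has the
  signature of $\gamma\langle1,-d_k\rangle$.  Write $x=iy$, so that
  $d_k=k(1+ky^2)$.  If $k>0$, then $d_k>0$ and the signature is zero.
  If $k<0$, the signature jumps at $y=|k|^{-1/2}$, and for $l\ne k$
  the signature of $H_{A_l}$ does not jump there.
\end{proof}

Let $p$ be an odd prime.  For a nonzero $f\in\Q[t^{\pm1}]$, let
$v_p(f)$ be the least $p$-adic valuation of a coefficient of $f$.  By
Gauss's lemma, $v_p$ extends to a homomorphism $F^\times\to\Z$.  The
key property is the obvious one:
\begin{equation}\label{eq:gauss}
  v_p(f(t^r))=v_p(f(t))\qquad\text{for every integer }r\ne0.
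\end{equation}
In particular $v_p(f\bar f)$ is even.  Since
$\lambda_k=(1-k)(1+t^2)-2(1+k)t$, we have $v_p(\lambda_k)=0$, and so
\begin{equation}\label{eq:values}
  v_p(\Delta_{A_k})=v_p(d_k)=v_p(k).
\end{equation}

\subsection{2-torsion}

\begin{proposition}\label{prop:two}
  The elements $\A_p$, for primes $p\equiv1\bmod4$, have order two and
  are distinct modulo $2\bG_n$.
\end{proposition}

\begin{proof}
  Write $p=a^2+b^2$ with integers $a$, $b$, and let
  $P=\frac1b\left[\begin{smallmatrix}a&p\\1&a\end{smallmatrix}\right]$.
  For $k=p$ we have $P^TDP=-D$ and $P^TEP=-E$.  Hence $A_p\cong-A_p$
  and $2\A_p=0$.

  The residue $v_p(\Delta_A)\bmod2$ is additive under block sum.  It
  vanishes if $A$ is metabolic, because a zero block then gives the
  Fox--Milnor factorization $\Delta_A=\pm t^gf\bar f$ \cite{FM}.  It is
  unchanged by $i_r$, by \eqref{eq:poly} and~\eqref{eq:gauss}, since
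  $|\det B|$ is a square.  So it defines a homomorphism
  $\bG_n\to\Z/2$.  By~\eqref{eq:values}, this homomorphism is nonzero
  on $\A_p$ and zero on $\A_q$ for every prime $q\ne p$.
\end{proof}

\subsection{4-torsion}

\begin{lemma}\label{lem:norms}
  Let $p\equiv3\bmod4$ be prime, and let $f,g\in F$ be not both zero.
  Then $f\bar f+g\bar g$ is nonzero and $v_p(f\bar f+g\bar g)$ is even.
\end{lemma}

\begin{proof}
  Multiplying $f$ and $g$ by a common factor changes $f\bar f+g\bar g$
  by a norm.  So we may assume that $f,g\in\Z[t]$ and that their
  reductions modulo $p$ are not both zero.  Write these reductions as
  $(t-1)^jf_1$ and $(t-1)^jg_1$, with $f_1(1)$ and $g_1(1)$ not both
  zero.  Then $f\bar f+g\bar g$ reduces to
  \[
  (t-1)^j(t^{-1}-1)^j(f_1\bar f_1+g_1\bar g_1)\in\Fp[t^{\pm1}].
  \]
  At $t=1$ the last factor equals $f_1(1)^2+g_1(1)^2$, which is nonzero
  because $-1$ is not a square in $\Fp$.  Thus
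  $v_p(f\bar f+g\bar g)=0$.
\end{proof}

\begin{proposition}\label{prop:four}
  The elements $2\A_p$, for primes $p\equiv3\bmod4$, are distinct.
\end{proposition}

\begin{proof}
  Suppose that $2\A_p=2\A_q$ for two such primes $p\ne q$.  Then
  $2\,i_r[A_q]=2\,i_r[A_p]$ in $G_n$ for some $r$.  For each $A_k$ the
  matrix $B$ is metabolic, hence so is $N\otimes B$.  By
  \eqref{eq:form} and~\eqref{eq:witt}, $w(i_r[A_k])$ is therefore the
  class of $\gamma(t^r)\langle1,-d_k(t^r)\rangle$.  It follows that
  \[
  \big\langle d_p(t^r),\,d_p(t^r),\,-d_q(t^r),\,-d_q(t^r)\big\rangle
  \]
  has Witt class zero.  So there are $f_1,\dots,f_4\in F$, not all
  zero, with
  \[
  d_p(t^r)\,(f_1\bar f_1+f_2\bar f_2)=d_q(t^r)\,(f_3\bar f_3+f_4\bar f_4).
  \]
  By Lemma~\ref{lem:norms}, one side is nonzero, hence both are, and
  both expressions in parentheses have even valuation $v_p$.  But
  $v_p(d_p(t^r))=1$ and $v_p(d_q(t^r))=0$, by \eqref{eq:gauss}
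  and~\eqref{eq:values}.  This is a contradiction.
\end{proof}

\subsection{Structure of $\bG_n$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The group $\bG_n$ is countable.  By Proposition~\ref{prop:split} and
  Lemma~\ref{lem:rank}, $\bG_n\cong\Z^\infty\oplus\T$ with $4\T=0$.
  An abelian group of bounded exponent is a direct sum of cyclic
  groups, by Pr\"ufer's theorem~\cite{Ka}.  So $\T$ is a direct sum of
  $\alpha$ copies of $\Z/2$ and $\beta$ copies of $\Z/4$, where
  \[
  \alpha=\dim_{\Z/2}\big(\{\A\in\T\mid2\A=0\}/2\T\big),\qquad
  \beta=\dim_{\Z/2}2\T.
  \]
  There are infinitely many primes in each of the classes $1$ and $3$
  modulo $4$, and $\A_p\in\T$ for each of them by
  Lemma~\ref{lem:rank}.  Hence $\alpha$ is infinite by
  Proposition~\ref{prop:two}, and $\beta$ is infinite by
  Proposition~\ref{prop:four}.
\end{proof}

\begin{remark}
  It is essential above that Seifert matrices may have rational
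  entries, or a non-unimodular $B$.  If $A$ is the Seifert matrix of a
  knot in the sphere, then $\Delta_A$ is integral and
  $\Delta_A(1)=\pm1$, so $v_p(\Delta_A)=0$ for all $p$.  To decide
  whether such a knot survives in $\bG_n$ one needs finer information,
  such as the invariants of~\cite{Cha}.
\end{remark}

\end{document}
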